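\documentclass[12pt]{iopart}
\usepackage{iopams}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\lb{\label}
\def\nn{\nonumber}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title[Complex scaling dimensions and exact time dependence]{Complex scaling dimensions in the $Z_N$ symmetric Temperley-Lieb process. The exact time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alcaraz, Pyatov and Rittenberg obtained complex scaling dimensions for a $Z_N$ symmetric stochastic process by inserting a complex twist in the finite-size spectrum of the XXZ chain. We solve a time-dependent problem for this process exactly. For the infinite system, started from the fully nested link pattern and closed with its mirror image, the partition function of each $Z_N$ sector is given at all times by a ratio of two explicit Fredholm determinants. We prove its complete large time expansion. Every complex dimension $\frac34(s+\phi)^2-\frac1{12}$, $s\in\mathbb{Z}$, contributes, with a nonzero amplitude given by Barnes functions. Apart from even integer shifts there are no other exponents. It follows that for every $N\ge3$ the process relaxes with log-periodic oscillations, whose decay, frequency, amplitude and phase we determine. Conformal invariance and the structure of the Bethe roots are not assumed.
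\end{abstract}

\maketitle

Alcaraz, Ram and Rittenberg \cite{ARR} built a stochastic process with $Z_N$ symmetry from the periodic Temperley-Lieb algebra, and found numerically that its scaling dimensions are complex. Alcaraz, Pyatov and Rittenberg \cite{APR} explained the numbers. They identified each $Z_N$ sector with an XXZ chain having a complex twist, and inserted this twist in the spectrum derived for real twists in \cite{ABB}. They also saw damped oscillations in simulations, and fitted them with three parameters. The continuation to complex twists was not proved, and the amplitudes remained unknown. In this Letter we compute a partition function of each sector exactly, at all times, in the infinite system. We then prove that its large time behavior is governed by precisely these complex dimensions, and give the leading amplitude belonging to each of them.

Later work has mostly concerned real weights. The large deviations of the loop number were derived from the Bethe Ansatz in \cite{PPR}, and the real Bethe roots were controlled rigorously in \cite{K}. Conformal invariance of the related six-vertex model has been proved \cite{DKLM,ADHLM}, and the convergence of the square lattice loops to a conformal loop ensemble has been announced \cite{OAI}. The nesting exponents of that ensemble are known \cite{MWW}. These results give neither the dynamics at finite times nor the lattice amplitudes and subleading terms. Two earlier papers are closer to what we do. Mitra and Nienhuis \cite{MN} conjectured a determinant formula for a static quantity, the number of loops around a point on a cylinder, together with an expansion having the same shape as (\ref{exp}) below. St\'ephan \cite{St} obtained the return amplitude of the XXZ domain wall as a Trotter limit of the Izergin-Korepin determinant, and we borrow this idea.
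\bigskip

We take a ring with an even number of sites $j=1-L/2,\dots,L/2$. The generator $e_j$ acts on the bond $(j,j+1)$, and
\be
e_j^2=e_j,\qquad e_je_{j\pm1}e_j=e_j,\qquad H=\sum_j(1-e_j).
\ee
Generators on disjoint bonds commute. A state of the process is a link pattern on a cylinder, together with a copy number in $Z_N$. Each $e_j$ acts at rate one, and the copy number grows by one whenever a noncontractible loop is closed. In the sector $r$ such a loop is replaced by the factor $\alpha=\rme^{2\pi\rmi r/N}$. We allow any complex $\alpha$ and put
\be
\lb{x}
\alpha=2\cos\pi\phi,\qquad x(\phi)=\frac34\phi^2-\frac1{12},\qquad v_s=\frac{3\sqrt3}2,\qquad T=v_st.
\ee
The dimensions proposed in \cite{APR} are $x(\phi+s)$, $s\in\mathbb{Z}$, and their integer descendants.

Call \emph{seam} the line which runs along the cylinder through the bond $(0,1)$. Let $R$ be the link pattern in which each site $j$ is joined to $1-j$ by an arch avoiding the seam. It is the configuration $|+,\dots,+,-,\dots,-\rangle$ of \cite{APR}, if the seam is taken as the bond $(L,1)$. We start from $R$ in the copy $0$, run the process for a time $t$, and close the cylinder with the mirror image of $R$. Let $m(t)$ be the total number of noncontractible loops. It is the number of such loops closed during the evolution plus a function of the final link pattern. Hence $m(t)$ mod $N$ is an observable of the $Z_N$ process. The partition function which we study is
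\be
\lb{Q}
Q_L(\alpha,t)=\langle R|\rme^{-tH}|R\rangle=\mathbb{E}\,\alpha^{m(t)},\qquad Q(\alpha,t)=\lim_{L\to\infty}Q_L(\alpha,t).
\ee
A loop is noncontractible exactly when it crosses the seam an odd number of times. Crossings are created only by $e_0$, two at a time. Therefore $m(t)$ is even, and it is at most twice a Poisson variable of mean $t$.
\bigskip

We now state the results. A function $g(\xi)$ will stand for the convolution operator on $L^2(\mathbb{R},\rmd u)$ with kernel $\check g(u-u')$, where $\check g(y)=\int g(\xi)\rme^{\rmi\xi y}\rmd\xi/2\pi$. Functions of $u$ act by multiplication. For $\phi$ in the \emph{strip} $|\re\phi|<1/2$ define
\ba
\lb{sym}
&&c=\frac1{2\cosh\pi(\xi+\rmi\phi)},\qquad
\gamma=\frac{\cosh\frac\pi2(\xi-2\rmi\phi)}{\cosh\frac{3\pi}2\xi},\qquad W=\frac\gamma c,\\
\lb{mu}
&&\mu=\frac1c-\frac1\gamma=\frac{\cosh\frac\pi2(\xi+4\rmi\phi)}{\cosh\frac\pi2(\xi-2\rmi\phi)},\qquad
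\Phi(u)=\exp\Bigl(-\frac T{\cosh u}\Bigr),\\
\lb{tau}
&&\tau(\phi,T)=\det\bigl(1+(c-\Phi c\Phi)\,\mu W\bigr).
\ea
The functions $\mu$ and $W$ are bounded, and $\check c(y)=\rme^{\phi y}/(4\pi\cosh\frac y2)$.

\medskip\noindent
{\bf Theorem 1.} {\it The limit (\ref{Q}) exists and is an even entire function of $\alpha$. For all $t\ge0$ and all $\phi$ in the strip, that is for $\re\alpha>0$,}
\be
\lb{exact}
Q(\alpha,t)=\frac{\tau(\phi,T)}{\tau(1/3,T)}.
\ee

\medskip\noindent
{\bf Theorem 2.} {\it There are meromorphic functions $A_l(\phi)$, with poles at most at the points of $\mathbb{Z}+1/2$, such that for every complex $\alpha\ne0$, as $t\to\infty$,
\be
\lb{exp}
Q(\alpha,t)\sim\sum_{s\in\mathbb{Z}}\sum_{l\ge0}A_l(\phi+s)\,T^{-4x(\phi+s)-2l}.
\ee
In terms of the Barnes function $G$, the leading amplitude is}
\be
\lb{A0}
\fl\qquad
A_0(\phi)=\frac{C(\phi)}{C(1/3)},\qquad
C(\phi)=\prod_{k=-1}^{1}G\Bigl(1+\phi+\frac k3\Bigr)\,G\Bigl(1-\phi-\frac k3\Bigr).
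\ee

\medskip
The meaning of (\ref{exp}) is that, for any $P$, the finitely many terms larger than $T^{-P}$ give $Q$ up to $O(T^{-P})$. All zeros of $A_0$ are real. If $\alpha$ is not real then neither is $\phi$, so each of the dimensions $x(\phi+s)$ is really present. The factor $4$ has a simple interpretation, which is not used below. The arches of $R$ fold space-time into a cone of angle $\pi$ at each end of the seam, and each cone doubles a dimension.
\bigskip

The proof of Theorem 1 starts from a lattice with $n$ rows and $L$ columns. Each plaquette contains two quarter circles. They join either south to east and west to north, or south to west and east to north. In the row $a$ the first choice is made, independently for each plaquette, with probability
\be
p(z_a)=\frac{\rme^{-\rmi\pi/3}z_a+\rme^{\rmi\pi/3}}{z_a+1}.
\ee
For $z=\rme^{\rmi\eta}$ one has $p=\frac12+\frac{\sqrt3}2\tan\frac\eta2$, which lies in $(0,1)$ if $|\eta|<\pi/3$. The bottom and the top are closed by $R$ and by its mirror image. The seam runs between the columns $0$ and $1$.

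Rotate the half $j\le0$ of the lattice by the angle $\pi$ and place it below the other half. The rotation preserves both types of plaquettes. The columns $j$ and $1-j$, joined by their two arches, become one periodic column of $2n$ plaquettes. Its parameters, in cyclic order, are
\be
\lb{mirror}
z_1,\dots,z_{2n},\qquad z_{2n+1-a}=z_a.
\ee
We obtain a cylinder of length $L/2$. At both ends the point $a$ is joined to $2n+1-a$. The $n$ connections at the end $j=1$ are the crossings of the seam.

Adding the columns one by one, starting from the far end, defines a Markov chain on the noncrossing pairings $\omega$ of $2n$ points on a circle. For $L\to\infty$ its law tends to the unique stationary one. Let $m(\omega)$ be the number of loops which cross the seam an odd number of times when $\omega$ is closed at the end $j=1$. The lattice version of $Q$ is the stationary average of $\alpha^{m(\omega)}$.

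We use the following results of Di Francesco and Zinn-Justin \cite{DZ}, valid for arbitrary $z_1,\dots,z_{2n}$. Here $q$ is a primitive cube root of unity. Which of the two it is depends on the orientation and plays no role.
\begin{enumerate}
\item The stationary law is $\Psi/S$. The components $\Psi_\omega$ are polynomials of degree at most $n-1$ in each variable. Their sum $S$ is the Izergin-Korepin partition function at the cube root of unity.
\item One has $\Psi(\dots,z_i,z_{i+1},\dots)=\check R_i(z_i,z_{i+1})\Psi(\dots,z_{i+1},z_i,\dots)$, where
\[
\check R_i(z,z')=\frac{qz-z'+(1+q)(z'-z)e_i}{qz'-z}.
\]
Note that $\check R_i(z,z')\check R_i(z',z)=1$ and $\check R_i(z,qz)=e_i$.
\item At $z_{i+1}=qz_i$, the vector $\Psi$ is a scalar multiple of the vector for the remaining $2n-2$ variables, with the arch $(i,i+1)$ inserted in each pairing.
\end{enumerate}

Let $Z_n(\alpha)=\sum_\omega\alpha^{m(\omega)}\Psi_\omega$, evaluated at (\ref{mirror}). Put $D_{ab}=z_a^2+z_az_b+z_b^2$ and $\kappa_\pm=\frac2{\sqrt3}\cos\pi(\phi\mp\frac16)$, so that
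\be
\lb{kappa}
\kappa_++\kappa_-=\alpha,\qquad \kappa_+^2-\kappa_+\kappa_-+\kappa_-^2=1.
\ee
We claim that
\be
\lb{Zn}
Z_n(\alpha)=\prod_{a<b}\frac{D_{ab}^2}{(z_a-z_b)^2}\;\det_{1\le a,b\le n}\frac{3z_a(\kappa_+z_a+\kappa_-z_b)}{D_{ab}}.
\ee
Denote the right hand side by $d_n(\alpha)$. At $\phi=1/3$ one has $\kappa_+=1$, $\kappa_-=0$, and $d_n(1)$ is the Izergin-Korepin determinant with two equal sets of variables. Thus (\ref{Zn}) holds at $\alpha=1$ by (i), and this fixes the normalization of $\Psi$.

For general $\alpha$ we use induction, starting from $Z_0=1$ and $Z_1=\alpha$. The function $d_n$ is a symmetric polynomial. Indeed, the determinant has at most a double pole at $D_{ab}=0$, and it has a double zero at $z_a=z_b$, where two rows and two columns coincide. The diagonal entries equal $\alpha$. When $z_n\to\infty$ the other entries of the last row stay bounded and those of the last column vanish. So $d_n$ has degree at most $2n-2$ in $z_n$, and the coefficient of $z_n^{2n-2}$ is $\alpha\,d_{n-1}$. At $z_{a+1}=qz_a$ only the double pole contributes. Its coefficient contains $(\kappa_++q\kappa_-)(q\kappa_++\kappa_-)$, which equals $q$ by (\ref{kappa}). There $d_n$ is therefore $d_{n-2}$ times a factor independent of $\alpha$.

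We check the same properties for $Z_n$. Let $\langle\alpha|$ be the covector $\omega\mapsto\alpha^{m(\omega)}$. For $a<n$ one has $\langle\alpha|e_a=\langle\alpha|e_{2n-a}$, because the two diagrams differ only in which line crosses the seam twice. Exchanging $z_a$ and $z_{a+1}$ in (\ref{mirror}) produces, by (ii), the operator $\check R_a(z_a,z_{a+1})\check R_{2n-a}(z_{a+1},z_a)$. It leaves $\langle\alpha|$ unchanged, so $Z_n$ is symmetric.

At $z_{a+1}=qz_a$, (iii) gives $\Psi=e_a\Psi$, and so $Z_n=\langle\alpha|e_{2n-a}\Psi$. The positions $2n-a$, $2n+1-a$ carry the parameters $qz_a$, $z_a$. By (ii), $e_{2n-a}$ exchanges them, and (iii) can then be applied twice. The two inserted arches lie on one loop with two crossings, which has weight one. Hence $Z_n$ is $Z_{n-2}$ times a factor independent of $\alpha$.

By (i), $Z_n$ has degree at most $2n-2$ in $z_n$, and its top coefficient comes from the monomial $(z_nz_{n+1})^{n-1}$ of $\Psi$. That coefficient can equally be read off at $z_{n+1}=qz_n$. By (iii) it contains the arch $(n,n+1)$, which closes a loop with one crossing. It thus gives $\alpha Z_{n-1}$ times a factor independent of $\alpha$.

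The factors for $Z_n$ and $d_n$ agree, since the two functions agree at $\alpha=1$. By induction, $Z_n-d_n$ has degree less than $2n-2$ in $z_n$ and vanishes at the $2n-2$ points $z_n=q^{\pm1}z_a$. This proves (\ref{Zn}).
\bigskip

Next we turn (\ref{Zn}) into a Fredholm determinant. Write $z_a=\rme^{2u_a/3}$, with $|\im u_a|<\pi/2$. A Fourier transform gives
\be
\check\gamma(u_a-u_b)=\frac{\sqrt{z_az_b}\,(\kappa_+z_a+\kappa_-z_b)}{\sqrt3\,\pi D_{ab}}.
\ee
So $Z_n(\alpha)$ is $\det\check\gamma(u_a-u_b)$, up to a factor independent of $\alpha$. For distinct $u_a$ let $\mathcal{C}_{ab}=\check c(u_a-u_b)$. This is a Cauchy matrix, and its determinant does not depend on $\phi$. Bordering it with one row and one column and using Cauchy's formula, one gets
\be
\lb{CD}
\fl\qquad
\bigl(1-\Phi_n(u)\Phi_n(u')\bigr)\check c(u-u')=\sum_{a,b}\check c(u-u_a)(\mathcal{C}^{-1})_{ab}\,\check c(u_b-u'),
\ee
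where $\Phi_n(u)=\prod_a\tanh\frac12(u-u_a)$. Thus $c-\Phi_nc\Phi_n$ has rank $n$. Let $\tau_n(\phi)$ be (\ref{tau}) with $\Phi_n$ in place of $\Phi$. The identities $\det(1+XY)=\det(1+YX)$ and $c+c^2\mu W=\gamma$ give
\be
\tau_n(\phi)=\frac{\det\check\gamma(u_a-u_b)}{\det\mathcal{C}},\qquad\mbox{hence}\qquad
\tau_n(\phi)=\frac{Z_n(\alpha)}{Z_n(1)}\,\tau_n(1/3).
\lb{taun}
\ee
By continuity the last relation holds also for coinciding $u_a$.

We shall often use two standard facts \cite{Si,BS}. For a rapidly decreasing smooth $g(\xi)$, the product $f(u)g(\xi)$ is of trace class, with trace norm bounded by a constant times the $L^2$ norm of $(1+|u|)f$. The commutator of such a $g$ with the indicator function of a half-line is also of trace class.

Now take $n$ even, with $p(z_a)=1-t/n$ in the odd rows and $p(z_a)=t/n$ in the even rows. Without its rare plaquettes, an odd row shifts all sites by one step and an even row shifts them back. A rare plaquette inserts a generator. A pair of rows therefore acts as $1-2tH/n+O(n^{-2})$. At fixed $L$ the lattice average of $\alpha^m$ tends to $Q_L$.

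The limits $n\to\infty$ and $L\to\infty$ commute. Suppose that, for some even $j\ge2$, the columns $j,j+1,1-j,2-j$ contain no rare plaquette. The two lines which zigzag through them form, with two arches, a closed loop. The loops meeting the seam cannot cross it, so $m$ does not depend on what lies beyond. These events are independent for different even $j$, and have probability $(1-t/n)^{4n}\to\rme^{-4t}$. Hence the law of $m$ converges for $L\to\infty$, uniformly in large $n$. With the Poisson bound on $m(t)$, this shows that $Q$ exists and is entire. It also shows that $Z_n(\alpha)/Z_n(1)\to Q$ for $0<\alpha\le1$.

With our choice of probabilities $u_a=\pm\rmi\theta$, where $\cos\theta=T/n+O(n^{-2})$. Therefore
\be
\Phi_n(u)=\Bigl(\frac{\cosh u-\cos\theta}{\cosh u+\cos\theta}\Bigr)^{n/2}\longrightarrow\Phi(u),
\ee
and $|1-\Phi_n|\le\mathrm{const}\,\rme^{-|u|}$ uniformly in $n$. Since $c-\Phi_nc\Phi_n=(1-\Phi_n)c+\Phi_nc(1-\Phi_n)$, the operators converge in trace norm. So $\tau(\phi,T)=Q\,\tau(1/3,T)$ for $0<\alpha\le1$, and by analyticity in the whole strip. Put
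\be
\lb{F}
\beta=c\mu=1-W^{-1},\qquad F[f]=1-fcf\mu,
\ee
so that $\tau=\det(F[\Phi]W)$. At $\phi=0$ one has $\mu=1$ and $\|\Phi c\Phi\|\le1/2$. Hence $\tau(0,T)\ne0$, which forces $\tau(1/3,T)\ne0$. Theorem 1 is proved.
\bigskip

We turn to Theorem 2, and first keep $\phi$ in the strip. All estimates are locally uniform there, and all coefficients are analytic. Let $\ell=\ln2T$. The function $\Phi$ is very small for $|u|<\ell$, and rises to one near the two edges $u=\pm\ell$. Define
\be
I_\pm=\{\pm u>\ell/2\},\qquad \Phi_\pm=\Phi\,1_{I_\pm},\qquad E_\pm(u)=\exp(-\rme^{\ell\mp u}).
\ee
Outside $I_\pm$ one has $\Phi\le\exp(-\sqrt{T/2})$. The operator $(c-\Phi c\Phi)\mu W$ has trace norm $O(\ell^{3/2})$. By the continuity bound for determinants \cite{Si}, replacing $\Phi$ by $\Phi_++\Phi_-$ changes $\tau$ by less than any power of $1/T$.

Near an edge, $T/\cosh(u+\ell)=\rme^{-u}/(1+\rme^{-2u}/4T^2)$. Taylor's formula then gives, for every $k\ge1$,
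\be
\lb{edge}
\fl\qquad
\Phi_+(u+\ell)=\exp(-\rme^{-u})\Bigl(1+\sum_{l=1}^{k-1}\frac{p_l(\rme^{-u})}{T^{2l}}\Bigr)+O\Bigl(T^{-2k}\rme^{-u}\exp(-\rme^{-u}/3)\Bigr),
\ee
where the $p_l$ are polynomials without constant term. The same holds for $\Phi_-$ after reflection.

Let $\chi_\pm$ be the indicator of $\pm u>0$. Modulo trace class operators, both $F[\Phi_\pm]$ and $F[E_\pm]$ equal $1-\chi_\pm\beta$, and $\chi_+\beta\chi_-\beta$ vanishes. We show below that $F[E_\pm]$ is invertible. By (\ref{edge}), so is $F[\Phi_\pm]$ for large $T$, with a uniformly bounded inverse. We can thus factorize
\ba
\lb{fact}
&&\det(F[\Phi_++\Phi_-]W)=\Delta\,\Delta_+\Delta_-\,\Delta_\times,\\
\nn
&&\Delta=\det(F[E_+]F[E_-]W),\qquad \Delta_\pm=\det(F[E_\pm]^{-1}F[\Phi_\pm]),\\
\nn
&&\Delta_\times=\det\bigl((F[\Phi_+]F[\Phi_-])^{-1}F[\Phi_++\Phi_-]\bigr).
\ea
Translating by $\pm\ell$ and using (\ref{edge}), one sees that $\Delta_\pm$ has an asymptotic series in $T^{-2}$ starting with one. The factor $\Delta$ will give the leading term of (\ref{exp}), and $\Delta_\times$ the other values of $s$.
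\bigskip

The determinant $\Delta$ can be computed exactly, by the Wiener-Hopf method familiar from the Kac-Akhiezer formula \cite{BS}. With $J(u)=\exp(-u/2-\rme^{-u})$ one has
\be
\frac{E_+(u)E_+(u')}{2\cosh\frac12(u-u')}=\int_\ell^\infty J(u-y)J(u'-y)\,\rmd y.
\ee
The function $\rme^{\phi u}J(u)$ is the kernel of $\Gamma(\frac12-\phi+\rmi\xi)$. Using the reflection formula for $\Gamma$, and the symmetry $u\to-u$, $\phi\to-\phi$, we obtain
\be
\lb{X}
\fl\qquad
X_\pm\equiv E_\pm cE_\pm\mu=U_\pm\,\chi_\pm^\ell\,U_\pm^{-1}\beta,\qquad U_\pm=\Gamma(1/2\mp\phi\pm\rmi\xi).
\ee
Here $\chi^\ell_\pm$ is the indicator of $\pm u>\ell$. Both $U_\pm$ and $U_\pm^{-1}\beta$ decrease exponentially.

In the strip $\gamma$ and $1/c$ have positive real parts, so $W$ avoids $(-\infty,0]$. The same is true of $1-\lambda\beta=1-\lambda+\lambda/W$ for $0\le\lambda\le1$. Write $1-\lambda\beta=\rme^{-w}$ and $w=w_++w_-$, where $\check w_\pm=\chi_\pm\check w$. On the half-line $\pm u>\ell$, the operator $\chi^\ell_\pm\rme^{-w}\chi^\ell_\pm$ has the inverse $\rme^{w_\pm}\chi_\pm^\ell\rme^{w_\mp}$. By (\ref{X}), $1-\lambda X_\pm$ is then invertible, and
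\be
\fl\qquad
(1-\lambda X_\pm)^{-1}X_\pm=f_\pm\chi_\pm^\ell g_\pm,\qquad f_\pm=U_\pm\rme^{w_\pm},\qquad f_\pm g_\pm=\beta\rme^w=\partial_\lambda w.
\ee
The case $\lambda=1$ is the invertibility of $F[E_\pm]$.

Let $\Delta(\lambda)=\det((1-\lambda X_+)(1-\lambda X_-)\rme^w)$, so that $\Delta(0)=1$ and $\Delta(1)=\Delta$. Since $X_+X_-$ and $X_-X_+$ are of trace class, cyclicity of the trace gives
\be
\partial_\lambda\ln\Delta(\lambda)=\Tr\bigl(\beta\rme^w-f_+\chi_+^\ell g_+-f_-\chi_-^\ell g_-\bigr).
\ee
Integrating the kernels along the diagonal, one finds for rapidly decreasing $f$ and $g$
\[
\fl\qquad
\Tr(\chi_\pm fg-f\chi_\pm^\ell g)=\int(\ell\pm y)\check f(y)\check g(-y)\,\rmd y=\int(\ell f\pm\rmi f')\,g\,\frac{\rmd\xi}{2\pi}.
\]
Therefore $\partial_\lambda\ln\Delta=\int\partial_\lambda w\,[2\ell+\rmi\partial_\xi\ln(f_+/f_-)]\,\rmd\xi/2\pi$. The kernel of $\rmi\partial_\xi(w_+-w_-)$ is $|y|\check w(y)$, so this is a total derivative in $\lambda$. With $w=\ln W$ from now on, and $\psi=\Gamma'/\Gamma$, we get
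\ba
\nn
\ln\Delta&=&\int w(\xi)\Bigl[2\ell-\psi(1/2-\phi+\rmi\xi)-\psi(1/2+\phi-\rmi\xi)\Bigr]\frac{\rmd\xi}{2\pi}\\
\lb{lnD}
&&+\int_0^\infty y\,\check w(y)\check w(-y)\,\rmd y.
\ea

The second derivative of $\ln\cosh(\pi(\xi+\rmi\sigma)/k)$ has the kernel $y\rme^{\sigma y}/(2\sinh\frac{ky}2)$. Applied to the three factors of $W$, this gives
\be
\fl\qquad
2y\,\check w(y)=\frac1{\sinh(y/3)}-\frac{\rme^{\phi y}}{\sinh(y/2)}-\frac{\rme^{-2\phi y}}{\sinh y},\qquad 2\check w(0)=\frac7{36}-3\phi^2.
\ee
Insert $\psi(z)=\int_0^\infty[\rme^{-y}/y-\rme^{-zy}/(1-\rme^{-y})]\,\rmd y$ in (\ref{lnD}). Then $\ln\Delta$ equals $2\ell\check w(0)$ plus the integral over $y>0$ of
\ba
\nn
\fl\quad&&
y\check w(y)\check w(-y)+\frac{\rme^{\phi y}\check w(-y)+\rme^{-\phi y}\check w(y)}{2\sinh(y/2)}-\frac{2\check w(0)\rme^{-y}}y\\
\nn
\fl\quad&&
=\frac1{4y}\Bigl[\frac1{\sinh^2\frac y3}+\frac1{\sinh^2y}-\frac1{\sinh^2\frac y2}-\frac{2\cosh2\phi y}{\sinh\frac y3\,\sinh y}\Bigr]-\frac{2\check w(0)\rme^{-y}}y.
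\ea
Subtracting the value at $\phi=1/3$, and using $4x(\phi)=3\phi^2-1/3$, we arrive at
\be
\lb{ratio}
\fl\qquad
\ln\frac{\Delta|_\phi}{\Delta|_{1/3}}=-4x(\phi)\,\ell+\int_0^\infty\Bigl[\frac{\cosh\frac{2y}3-\cosh2\phi y}{2\sinh\frac y3\,\sinh y}+4x(\phi)\rme^{-y}\Bigr]\frac{\rmd y}y.
\ee
For $|\re z|<1$ the Barnes function has the representation
\[
\ln[G(1+z)G(1-z)]=\int_0^\infty\Bigl[z^2\rme^{-2y}-\frac{\sinh^2zy}{\sinh^2y}\Bigr]\frac{\rmd y}y.
\]
Sum it over $z=\phi,\phi\pm1/3$ and use $\sinh y=(1+2\cosh\frac{2y}3)\sinh\frac y3$. The integral in (\ref{ratio}) is then seen to be $\ln A_0(\phi)+4x(\phi)\ln2$. Since $\ell=\ln2T$,
\be
\lb{lead}
\Delta|_\phi\big/\Delta|_{1/3}=A_0(\phi)\,T^{-4x(\phi)}.
\ee
\bigskip

We now expand $\Delta_\times$, which describes the interaction of the two edges. It can be computed in $L^2(I_+)\oplus L^2(I_-)$, since each of its three operators differs from the identity by an operator with range in this space. There $F[\Phi_+]F[\Phi_-]$ is the product of an upper triangular, a diagonal and a lower triangular block matrix. The triangular factors have unit diagonal and trace class corners, so their determinants are one. Hence $\Delta_\times=\det(F_0^{-1}F)$. Here $F=F[\Phi_++\Phi_-]$, and $F_0$ is obtained from $F$ by deleting the off-diagonal blocks of $c$ and of $\mu$.

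One has $\mu=\cos3\pi\phi+\rmi\sin3\pi\phi\,\tanh\frac\pi2(\xi-2\rmi\phi)$. Thus, for $y\ne0$,
\be
\lb{kern}
\check c(y)=\frac{\rme^{\phi y}}{4\pi\cosh(y/2)},\qquad \check\mu(y)=-\frac{\sin3\pi\phi}\pi\,\frac{\rme^{-2\phi y}}{\sinh y}.
\ee
Expand these kernels in geometric series. The blocks which map $L^2(I_-)$ to $L^2(I_+)$ become sums of rank one operators with kernels proportional to $\rme^{-\rho|u-u'|}$, where
\be
\fl\qquad
\rho=j+1/2-\phi\quad\mbox{for }c,\qquad \rho=2j+1+2\phi\quad\mbox{for }\mu,\qquad j=0,1,2,\dots
\ee
We call these the forward terms. The two opposite blocks give backward terms, with $\phi$ replaced by $-\phi$. Since $|u-u'|\ge\ell$, each term has trace norm $O(\rme^{-\ell\,\re\rho})$. To a given order in $1/T$ only finitely many of them matter.

Give each remaining term its own coefficient. Then $\Delta_\times$ is a polynomial of degree at most one in each coefficient, because each of them enters $F$ through an operator of rank one. Conjugation with the block matrix $\mathrm{diag}(\sigma,1)$ multiplies the forward coefficients by $\sigma$ and the backward ones by $1/\sigma$. It changes neither $F_0$ nor $\Delta_\times$. So every monomial contains as many forward as backward terms.

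Translate $I_\pm$ by $\mp\ell$. A term with rate $\rho$ acquires the factor $(2T)^{-2\rho}$. What remains in a monomial is a polynomial in matrix elements between exponentials, each belonging to a single edge. The relation $(1-fcf\mu)^{-1}f=f(1-cf\mu f)^{-1}$ shows that every exponential is accompanied by a factor $\Phi_\pm$. By (\ref{edge}), these matrix elements have asymptotic series in $T^{-2}$.

Suppose that a monomial contains $n_1$ forward terms from $c$ and $n_2$ from $\mu$, and $n_1'$, $n_2'$ backward ones. Then $s\equiv n_1'-n_1=n_2-n_2'$. Within each of the four families the values of $j$ are distinct. So, with nonnegative integers $l'$ and $l$,
\be
\lb{count}
\fl\qquad
2\sum\rho=6s\phi+n_1^2+n_1'^2+2n_2^2+2n_2'^2+2l'=3(\phi+s)^2-3\phi^2+2l.
\ee
Only the empty monomial, which equals one, has $s=l=0$. At $\phi=1/3$ one has $\mu=-1$, so only $s=0$ occurs, and the denominator of (\ref{exact}) is $\Delta|_{1/3}$ times a series in $T^{-2}$. Combining (\ref{fact}), (\ref{lead}) and (\ref{count}), we have proved that in the strip
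\be
\lb{strip}
Q\sim\sum_{s,l}A_{s,l}(\phi)\,T^{-h_{s,l}(\phi)},\qquad h_{s,l}(\phi)=4x(\phi+s)+2l,
\ee
with analytic $A_{s,l}$ and $A_{0,0}=A_0$.
\bigskip

It remains to relate the amplitudes with different $s$, and to reach the boundary of the strip. The function $Q$ is entire in $\phi$ and has period one. It is natural to expect that $A_{s,l}(\phi)=A_{0,l}(\phi+s)$, as was argued in \cite{MN} for the static problem and as happens for Toeplitz determinants \cite{BT}. We now prove this.

For real $\alpha'\ge|\alpha|$ one has $|Q(\alpha,t)|\le Q(\alpha',t)$, and all positive $\alpha'$ correspond to points of the strip. By (\ref{strip}), on any disc $|\phi|\le K$ we thus have $Q=O(T^k)$ for some $k$. The Mellin transform
\be
\widetilde Q(\phi,\zeta)=\int_1^\infty Q\,T^{\zeta-1}\rmd T
\ee
is holomorphic for $|\phi|<K$, $\re\zeta<-k$. For $\phi$ in the strip it extends to all $\zeta$, with the polar parts $-A_{s,l}/(\zeta-h_{s,l})$.

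The curves $\zeta=h_{s,l}(\phi)$ form a locally finite family in $\mathbb{C}^2$. So there is an entire function $\Pi(\phi,\zeta)$ which vanishes simply on them and nowhere else. We apply Hartogs' argument to $\Pi\widetilde Q$. Expand it in powers of $\zeta+k+2$. By Cauchy's estimate the $j$-th coefficient is bounded, uniformly in $j$, for $|\phi|\le K$. For $|\phi|\le1/4$ it is $O(\epsilon^j)$ for every $\epsilon>0$. By the three circles theorem, the second bound holds on every disc of radius less than $K$. As $K$ is arbitrary, $\Pi\widetilde Q$ is entire in both variables.

It follows that the residues $A_{s,l}$ are meromorphic in the whole plane. Their poles can only lie where two of the curves meet, and this requires $\phi$ to be rational. Now $\widetilde Q$ has period one in $\phi$, and $h_{s,l}(\phi)=h_{0,l}(\phi+s)$. Hence $A_{s,l}(\phi)=A_l(\phi+s)$, where $A_l\equiv A_{0,l}$. The left hand side is regular in the strip, so $A_l$ can have poles only at $\mathbb{Z}+1/2$.

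This proves (\ref{exp}) unless $\re\phi\in\mathbb{Z}+1/2$. Take finally a point $\phi_0$ with $\re\phi_0=1/2$ which is not real, and a small disc around it. After sufficiently many terms, the remainder in (\ref{exp}) is $O(T^{-P})$ on a fixed arc of the boundary circle lying in the strip. In the whole disc it is analytic and $O(T^{k'})$, with $k'\ge0$ independent of $P$. By the two constants theorem it is $O(T^{k'-\delta P})$ at $\phi_0$, with a fixed $\delta>0$. Since $P$ is arbitrary, Theorem 2 follows.
\bigskip

Two checks can be made by hand. To first order in $t$, (\ref{tau}) gives $\ln\tau=T\int(W-1)\,\rmd\xi=(\alpha^2-2)t$, and so $Q=1+(\alpha^2-1)t+O(t^2)$. This is correct, because a single action of $e_0$ gives $m=2$ and any other generator gives $m=0$. At $\alpha=1$ one must have $Q=1$, so the terms with $s\ne0$ must disappear from (\ref{exp}). Indeed, (\ref{A0}) gives $A_0(1/3+s)=0$ for every $s\ne0$.

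The results also apply to large finite rings. In continuous time, the loops of the folded picture are the interfaces of self-dual space-time percolation on a cylinder of circumference $2t$. In this model a rectangle of fixed aspect ratio is crossed, in either direction, with a probability bounded below uniformly in its size \cite{DLM}. A bounded number of such crossings makes an open circuit around the cylinder. By Harris' inequality, each block of $\lceil4t\rceil$ sites contains one with a probability bounded below for large $t$. Disjoint blocks are independent, and the loops meeting the seam cannot cross a circuit. For $|\alpha|\le1$ we get, with some $\delta>0$,
\be
\lb{finite}
|Q_L(\alpha,t)-Q(\alpha,t)|\le\mathrm{const}\;\rme^{-\delta L/t}.
\ee
So for these $\alpha$ the expansion (\ref{exp}) holds to all orders for $Q_L$, as soon as $L/(t\ln t)\to\infty$.
\bigskip

We now apply Theorem 2 to the relaxation of the $Z_N$ process. Let $N\ge3$, and put $N'=N$ for $N$ odd and $N'=N/2$ for $N$ even. Since $m$ is even, it takes $N'$ values mod $N$, and
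\be
\lb{Fourier}
\fl\qquad
P_k(t)\equiv\mathrm{Prob}\,[m(t)=2k\ \mathrm{mod}\ N]=\frac1{N'}\sum_{r\ \mathrm{mod}\ N'}\rme^{-2\pi\rmi rk/N'}\,Q(\rme^{\rmi\pi r/N'},t).
\ee
To find the slowest term we use the identity
\be
x(\phi)=-\frac3{8\pi^2}\int_{-\infty}^\infty\ln\frac{\alpha^2+4\sinh^2y}{1+4\sinh^2y}\,\rmd y.
\ee
It is verified in the strip by differentiating in $\phi$, and extends to the boundary by continuity. For $\alpha=\rme^{\rmi\vartheta}$ and $0<\vartheta\le\pi/2$, it shows that $\re x$ is positive and strictly increasing in $\vartheta$, and that $\im x<0$. Hence, apart from $r=0$, the terms $r=\pm1$ dominate (\ref{Fourier}). Let $\phi$ solve $2\cos\pi\phi=\rme^{\rmi\pi/N'}$ with $0<\re\phi\le1/2$, and write $x=x(\phi)$, $A=A_0(\phi)\ne0$. Then, for some $\delta>0$,
\be
\lb{osc}
\fl\quad
P_k(t)=\frac1{N'}+\frac{2|A|}{N'}\,T^{-4\re x}\Bigl[\cos\Bigl(4\,\im x\,\ln T+\frac{2\pi k}{N'}-\arg A\Bigr)+O(T^{-\delta})\Bigr].
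\ee
For $N=4$ the values $r=\pm1$ coincide. The two conjugate terms are then $s=0$ and $s=-1$ in (\ref{exp}), and (\ref{osc}) is unchanged. No parameter is left to be fitted.

For $N=3$, the two lowest dimensions in the term $r=1$ are
\[
x(\phi)\approx0.0390-0.0879\,\rmi,\qquad x(\phi-1)\approx0.1491+0.1181\,\rmi.
\]
Their complex conjugates, which belong to $r=-1$, are the two values estimated numerically in \cite{ARR}. The oscillation is slow: one period corresponds to a factor of about $\rme^{18}$ in time.

We should say what has not been shown. Our regime is $t\ll L$, so we do not derive the individual energy levels of the finite ring, which govern the regime $t\sim L$ simulated in \cite{APR}. Our observable is $m$ mod $N$, which differs from the bare copy number by a function of the link pattern.
\bigskip

Saleur and Sornette \cite{SS} proposed that complex exponents should be visible as log-periodic corrections to scaling. Equation (\ref{osc}) proves that this happens in a Markov process with homogeneous rates and no built-in hierarchy of scales. Here the log-periodic term is the leading one in the approach to the uniform distribution.

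\end{document}
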